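\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.95in]{geometry}
\usepackage{hyperref}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bh}{\mathbf h}
\newcommand{\bg}{\mathbf g}
\newcommand{\bG}{\mathbf G}
\newcommand{\ff}{\mathbf f}
\newcommand{\be}{\mathbf e}
\newcommand{\bF}{\mathbf F}
\newcommand{\bD}{\mathbf D}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
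\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Absence of Resonance and Sharp Decay for a Navier-Stokes-Biot Filtration System via a Resolvent Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the long-time behavior of a 3D Navier-Stokes flow coupled, by Beavers-Joseph-Saffman conditions on a fixed interface, to an inertial Biot solid with a purely elastic skeleton. In the flat, laterally periodic configuration the linear semigroup is not uniformly stable. We prove that the flow nevertheless cannot drive the solid into resonance. For every fluid force that is uniformly locally square integrable, however large, every Leray solution has bounded energy and eventually stays in a ball that does not depend on its initial state. Periodic forces of every period and amplitude produce periodic solutions of finite energy. For steady forces, all solutions approach an invariant set whose solid component is compact in the energy norm. Without forcing, the energy of data in the generator's domain decays like $1/t$, for the linear system and for arbitrarily large Leray solutions, and this rate is optimal. This answers a question of Avalos, Gurvich and Webster. Unforced solutions come to rest in every Lipschitz geometry, but in a circular pipe small smooth forces can produce unbounded energy.
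\vskip.25cm
\noindent Keywords: fluid-poroelastic-structure interaction, Biot, Navier-Stokes, resonance, periodic solutions, attractors, polynomial stability
\vskip.25cm
\noindent {\em 2020 AMS MSC}: 74F10, 76S05, 35Q30, 35B10, 35B40, 35B41
\end{abstract}

\section{Introduction}

Blood moving past tissue and water moving over a seabed are two examples of a viscous flow in contact with a saturated, deformable, porous body. In such fluid-poroelastic-structure interactions ({\em FPSI}s) the flow is usually driven for a long time, often periodically, and one wants to know whether the body can accumulate energy without bound. For the inertial Biot model the answer is not evident. Energy is lost through viscosity, Darcy seepage and slip along the interface, and none of these acts on a shear wave in the interior of the solid.

Avalos, Gurvich and Webster \cite{AGW} proved that the inertial Biot-Stokes system on two stacked, laterally periodic layers generates a contraction semigroup. In \cite[Remark 1.3]{AGW} they raise the question of how strongly the system is damped, and at what rate it decays. We answer that question, and then treat the forced nonlinear problem that lies behind it.

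{\bf In brief}: in the configuration of \cite{AGW} the damping is weak, and the energy of strong solutions decays only like $1/t$. Yet it is {\em strong enough to exclude resonance for the 3D Navier-Stokes flow, with no restriction on the size or the frequency of the force}. We add no damping to the skeleton, we work with Leray solutions throughout, and we allow the storage coefficient to vanish.

\subsection{Literature Review and Further Discussion}

The linear filtration problem was formulated by Showalter \cite{Sho}. For an incompressible flow its well-posedness is due to \cite{AGW}, with uniqueness of weak solutions in \cite{AW}. For the Navier-Stokes coupling, solutions with small data are constructed in \cite{Ces}. Binz, Hieber and Roy \cite{BHR} obtain global strong solutions and exponential decay, for small data and a {\em viscoelastic} skeleton. A regularized problem with a moving interface is studied in \cite{KCM}; here the interface is fixed, as in the other works just cited. Decay rates are known for related systems, such as heat-wave couplings \cite{ZZ,ALT,BPS} and thermoelasticity \cite{LZ}. The Stokes-Lam\'e system can have undamped oscillations \cite{AT}.

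Whether the dissipation in a fluid prevents resonance in an undamped elastic body was asked by Galdi, Mohebbi, Zakerzadeh and Zunino \cite{GMZZ}. For linear systems, periodic solutions have recently been obtained at the cost of several time derivatives of the force \cite{MMSW,GMW,LR}; see \cite{MSW} for the link between resolvent growth and resonance. This loss is a serious obstacle for Navier-Stokes flow, because the convective term of a 3D Leray solution has no derivatives to spare. Nonlinear results on moving domains require small forces \cite{MS} or a viscoelastic thick layer \cite{MR}. The closest result to ours is that of Bonheure and Galdi \cite{BG}, who allow every period and amplitude, for a {\em rigid} body on an undamped spring. We know of no earlier theorem that bounds all large forced Navier-Stokes flows coupled to an undamped three-dimensional continuum, or that gives periodic ones for every period and amplitude.

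The proof has three parts.
\begin{enumerate}
\item We estimate the response of the Biot layer at each time frequency $\omega$ and horizontal frequency $\xi$. Separating variables and then applying the Borichev-Tomilov theorem is also the method of \cite{BPS}. We need more than a bound in $\omega$, however: we show that the weak damping is confined to neighborhoods of two cones in $(\omega,\xi)$.
\item The most weakly damped waves live for a time $|\xi|^2$. The size of the convective term alone would allow it to deposit a fixed amount of energy in every dyadic range of $|\xi|$, and the sum would diverge. We use dispersion along the interface, through a $TT^*$ argument of Strichartz type, to show that this term cannot stay tuned to the cone. This gains a factor $|\xi|^{-1/9}$.
\item The resulting bound is quadratic in the dissipation. We close it for large data by looking backward from a time at which the energy is almost maximal, a device familiar from the theory of forced dissipative waves \cite{AP}.
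\end{enumerate}

\subsection{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm over the region where a function is defined, and $\|\cdot\|_q$ for the $L^q$ norm. On the interface we write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{\Gamma}$. For states, $\|\cdot\|$ is the energy norm defined below. Linear problems are complexified. The constants in $\lesssim$ and $\approx$ depend only on the physical parameters and the geometry, unless we say otherwise.

Let $\T=\R/\mathbb Z$. A function of $x=(x',x_3)$ with $x'\in\T^2$ has horizontal modes $g_\xi$, proportional to $e^{i\xi\cdot x'}$, where $\xi\in2\pi\mathbb Z^2$. We put $\jx=(1+|\xi|^2)^{1/2}$, and $D$ is the multiplier $\xi$. For $N\in2^{\mathbb N}$, the operators $P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$ are the usual smooth Littlewood-Paley multipliers in $\xi$, supported in $|\xi|\le2N$ and $N/2\le|\xi|\le2N$.

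\subsection{Physical Configuration and Coupled Model}

A {\em configuration} is a pair of disjoint bounded Lipschitz domains $\Omega_b$, $\Omega_f$, possibly periodic in some directions, together with a nonempty interface $\Gamma_I$ that is relatively open in both boundaries. We assume that $\Gamma_b=\partial\Omega_b\setminus\Gamma_I$ and $\Gamma_f=\partial\Omega_f\setminus\Gamma_I$ have positive measure. The unit normal $\bn$ on $\Gamma_I$ points into $\Omega_b$, and the subscript $\tau$ denotes tangential parts. The {\em flat configuration} is that of \cite{AGW}:
\[
\Omega_b=\T^2\times(0,1),\qquad \Omega_f=\T^2\times(-1,0),\qquad\Gamma_I=\T^2\times\{0\}.
\]
The displacement $\bu$, the pore pressure $p$ and the fluid velocity $\bv$ satisfy
\begin{equation}\label{model}
\begin{cases}
\rho_b\bu_{tt}-\dv\sigma_b=0,\qquad [c_0p+\alpha\dv\bu]_t-k\Delta p=0&\text{in }\Omega_b,\\
\rho_f(\bv_t+\curl\bv\times\bv)-\dv\sigma_f=\ff,\qquad\dv\bv=0&\text{in }\Omega_f,\\
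-k\nabla p\cdot\bn=(\bv-\bu_t)\cdot\bn,\qquad \sigma_b\bn=\sigma_f\bn=-p\bn-\beta(\bv-\bu_t)_\tau&\text{on }\Gamma_I,
\end{cases}
\end{equation}
with $\bu=0$, $p=0$ on $\Gamma_b$ and $\bv=0$ on $\Gamma_f$. With $\bD$ the symmetric gradient, the stresses are
\[
\sigma^E(\bu)=2\mu\bD(\bu)+\lambda(\dv\bu)\mathbf I,\qquad\sigma_b=\sigma^E(\bu)-\alpha p\mathbf I,\qquad\sigma_f=2\nu\bD(\bv)-p_f\mathbf I .
\]
We take $\rho_b,\rho_f,\lambda,\mu,\alpha,k,\nu,\beta>0$ and $c_0\ge0$. Deleting $\curl\bv\times\bv$ gives the system of \cite{AGW}.

\begin{remark}
In \eqref{model}, $p_f$ is the total pressure, that is, the static pressure plus $\rho_f|\bv|^2/2$. Using it in the interface law, as Girault and Rivi\`ere \cite{GR} do for Darcy flow, preserves the energy balance on a fixed permeable interface. Our nonlinear results concern this form of the law.
\end{remark}

\subsection{Energy Balance}

Let $\bw=\bu_t$, $\by_b=[\bu,\bw,p]$, $\by=[\by_b,\bv]$ and $a_E(\bu,\bphi)=(\sigma^E(\bu),\bD(\bphi))$. Define
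\begin{gather*}
\|\by_b\|^2=a_E(\bu,\bu)+\rho_b\|\bw\|^2+c_0\|p\|^2,\qquad\|\by\|^2=\|\by_b\|^2+\rho_f\|\bv\|^2,\\
e(t)=\tfrac12\|\by(t)\|^2,\qquad d[\by]=k\|\nabla p\|^2+2\nu\|\bD(\bv)\|^2+\beta\|(\bv-\bw)_\tau\|_\Gamma^2 .
\end{gather*}
The {\em energy inequality}, which is an identity for smooth solutions, reads
\begin{equation}\label{EI}
e(t)+\int_s^td[\by]\le e(s)+\int_s^t(\ff,\bv).
\end{equation}
By the inequalities of Korn, Poincar\'e and Sobolev,
\begin{equation}\label{conv}
\|\bv\|_{H^1}^2\lesssim d[\by],\qquad\|\curl\bv\times\bv\|_{3/2}\lesssim d[\by].
\end{equation}

\section{Relevant Definitions and Main Results}

\subsection{Spaces and Weak Solutions}

Let $\bU$ and $Q$ be the spaces of vector and scalar $H^1(\Omega_b)$ functions that vanish on $\Gamma_b$. Let $\bV$ consist of the divergence-free $H^1(\Omega_f)$ fields that vanish on $\Gamma_f$, and let $\bH$ be its closure in $L^2$. The energy spaces are $X_b=\bU\times L^2(\Omega_b)^3\times L^2(\Omega_b)$ and $X=X_b\times\bH$. When $c_0=0$ the factor corresponding to $p$ is dropped.

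It is useful to regard the solid as driven by a given velocity $\bh$ on $\Gamma_I$. For $[\bphi,q,\bzeta]\in\bU\times Q\times\bV$, consider
\begin{align}
\rho_b(\bu_{tt},\bphi)+a_E(\bu,\bphi)-\alpha(p,\dv\bphi)&=\langle p\bn+\beta(\bh-\bu_t)_\tau,\bphi\rangle,\label{w1}\\
([c_0p+\alpha\dv\bu]_t,q)+k(\nabla p,\nabla q)&=\langle(\bh-\bu_t)\cdot\bn,q\rangle,\label{w2}\\
\rho_f(\bv_t,\bzeta)+2\nu(\bD(\bv),\bD(\bzeta))&=-\langle p\bn+\beta(\bv-\bu_t)_\tau,\bzeta\rangle+(\bg,\bzeta).\label{w3}
\end{align}
These identities are understood in the sense of distributions in time. The trace of $\bu_t$ is the time derivative of the trace of $\bu$.

\begin{definition}
Fix a time interval. A {\em Biot trajectory with input} $\bh\in L^2_{\rm loc}(L^2(\Gamma_I))$ is a weakly continuous $X_b$-valued function $\by_b=[\bu,\bu_t,p]$, with $p\in L^2_{\rm loc}(Q)$ and $(\bu_t)_\tau\in L^2_{\rm loc}(L^2(\Gamma_I))$, that satisfies \eqref{w1}--\eqref{w2}.

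We call $\by=[\by_b,\bv]$ a {\em weak solution with force} $\bg\in L^1_{\rm loc}(\bV')$ if, in addition, $\bv\in L^2_{\rm loc}(\bV)$ is weakly continuous in $\bH$, $\bh=\bv|_{\Gamma_I}$, and \eqref{w3} holds.

A {\em Leray solution} of \eqref{model}, with $\ff\in L^2_{\rm loc}(L^2(\Omega_f))$, is a real weak solution with force $\bg=\ff-\rho_f\curl\bv\times\bv$ that satisfies \eqref{EI} for almost every $s$, including the initial time if there is one, and all $t\ge s$.
\end{definition}

The next two lemmas are standard. For the flat configuration, part (b) of the first is essentially contained in \cite{AGW,AW}. Proofs are given in the Appendix.

\begin{lemma}\label{lem:lin}
(a) Each initial state in $X_b$ and each input determine a unique Biot trajectory. It is continuous in $X_b$, and
\begin{equation}\label{Eb}
\frac12\frac{d}{dt}\|\by_b\|^2+k\|\nabla p\|^2+\beta\|\bw_\tau\|_\Gamma^2=\re\langle p\bn+\beta\bw_\tau,\bh\rangle .
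\end{equation}
The trajectories with $\bh=0$ form a contraction semigroup $e^{t\cA_b}$. In particular,
\begin{equation}\label{input}
\frac{d}{dt}\|\by_b\|^2\le C\|\bh\|_\Gamma^2,\qquad\|\by_b(t)-e^{(t-s)\cA_b}\by_b(s)\|^2\lesssim\int_s^t\|\bh\|^2_\Gamma .
\end{equation}
(b) Each initial state in $X$ and each $\bg\in L^2_{\rm loc}(\bV')+L^1_{\rm loc}(L^2)$ determine a unique weak solution. It is continuous in $X$, and $e'+d[\by]=\re(\bg,\bv)$. The solutions with $\bg=0$ form the Biot-Stokes contraction semigroup $e^{t\cA}$.
\end{lemma}

\begin{lemma}\label{lem:cpt}
(a) Let $\by^j$ be real weak solutions on a compact interval $I$, with forces $\ff-\rho_f\mathbf r^j\times\bv^j$, that satisfy \eqref{EI} for almost every $s$. Suppose that $\sup_I\|\by^j\|$ and $\int_Id[\by^j]$ are bounded, and that $\mathbf r^j-\curl\bv^j\rightharpoonup0$ in $L^2(I\times\Omega_f)$. Then, along a subsequence, $\by^j(t)\rightharpoonup\by(t)$ in $X$ for every $t$, and $\bv^j\to\bv$ in $L^2(I\times\Omega_f)$ and in $L^2(I\times\Gamma_I)$. The limit is a Leray solution in the interior of $I$.

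(b) For each real $\by_0\in X$ there is a Leray solution on $[0,\infty)$ with $\by(0)=\by_0$.
\end{lemma}

\subsection{Statement of Main Results}

Our central theorem concerns the forced nonlinear system.

\begin{theorem}\label{th:main}
Consider the flat configuration, and suppose that
\[
\Phi=\sup_t\|\ff\|_{L^2((t,t+1)\times\Omega_f)}<\infty .
\]
There is a constant $C$, depending only on the physical parameters, such that the following hold with $R=C(1+\Phi)^{19}$.
\begin{enumerate}
\item[(I)] Every Leray solution on $[0,\infty)$ satisfies
\[
\sup_{t\ge0}\|\by(t)\|\le C\|\by(0)\|+R,\qquad\limsup_{t\to\infty}\|\by(t)\|\le R .
\]
Every bounded Leray solution on $\R$ satisfies $\|\by(t)\|\le R$ for all $t$.
\item[(II)] If $\ff$ is periodic in time, with any period, then there is a Leray solution on $\R$ with the same period.
\item[(III)] Let $\ff$ be independent of time, and let $\mathfrak A$ be the set of values of all bounded Leray solutions on $\R$. Give $X_b$ its norm topology and $\bH$ its weak topology. Then $\mathfrak A$ is nonempty and compact, and every Leray solution on $[0,\infty)$ converges to $\mathfrak A$. Within the class of forces and solutions independent of $x_2$, the same is true in the norm of $X$.
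\end{enumerate}
\end{theorem}

We have not tried to optimize the exponent $19$. The set $\mathfrak A$ is the analogue of the weak attractor of Foias and Temam \cite{FT}. The point of (III) is that the hyperbolic component, which has no smoothing, converges in norm.

The second theorem describes the unforced dynamics.

\begin{theorem}\label{th:decay}
Let $\ff=0$.
\begin{enumerate}
\item[(I)] In every configuration, every Leray solution on $[0,\infty)$ satisfies $e(t)\to0$.
\item[(II)] In the flat configuration, $\|(i\omega-\cA)^{-1}\|\lesssim1+\omega^2$ for all real $\omega$, and
\[
\|e^{t\cA}\|=1,\qquad\|e^{t\cA}\cA^{-1}\|\approx(1+t)^{-1/2}\qquad(t\ge0).
\]
\item[(III)] In the flat configuration, every Leray solution with $\by(0)=\by_0$ satisfies
\begin{equation}\label{wiegner}
\int_0^\infty\|\by(t)-e^{t\cA}\by_0\|^2\,dt\lesssim\|\by_0\|^2+\|\by_0\|^4 .
\end{equation}
If $\by_0\in\cD(\cA)$, then $e(t)\lesssim(\|\cA\by_0\|^2+\|\by_0\|^4)/t$. Conversely, for $r>0$ and $t\ge C(1+r^2)$ there is a real $\by_0$ with $\|\by_0\|=r$ and $\|\cA\by_0\|\le Cr\sqrt t$, all of whose Leray solutions satisfy $e(s)\ge r^2/C$ for almost every $s\in(0,t)$.
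\end{enumerate}
\end{theorem}

\begin{remark}
Estimate \eqref{wiegner} compares the nonlinear and linear flows, in the spirit of Wiegner \cite{Wie}. Taking $r=t^{-1/2}$ in the converse shows that the rate $1/t$ is optimal. Taking $r$ large and fixed shows that there is no bounded absorbing set even when $\ff=0$. Thus the convergence in Theorem \ref{th:main} need not be uniform on bounded sets, and the usual route to attractors is closed.
\end{remark}

Finally, Theorem \ref{th:main} does not extend to every smooth geometry.

\begin{theorem}\label{th:pipe}
Let $\Omega_f=\{|x'|<1\}\times\T$ and $\Omega_b=\{1<|x'|<2\}\times\T$. For every $\varepsilon>0$ and $n\in\mathbb N$, the system \eqref{model} has a smooth solution on $[0,\infty)$ with $e(0)\le\varepsilon$ and $\|\ff\|_{C^n([0,\infty)\times\Omega_f)}\le\varepsilon$, but with $\sup_te(t)=\infty$. The fluid is at rest in $|x'|\le1/2$, so a rigid core may be placed there.
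\end{theorem}

\section{Resolvent Estimates}

In this section and in Section \ref{sec:main} the configuration is flat. Horizontal multipliers then commute with the linear dynamics, and distinct horizontal modes are orthogonal for both $\|\cdot\|$ and $d$.

\subsection{The Biot Layer at a Fixed Frequency}

The shear and pressure wave speeds are $c_s=(\mu/\rho_b)^{1/2}$ and $c_p=((\lambda+2\mu)/\rho_b)^{1/2}$. For $\omega\in\R$ put $\delta_1=\big||\omega|-c_s|\xi|\big|$, $\delta_2=\big||\omega|-\sqrt2c_s|\xi|\big|$, and
\begin{equation}\label{L}
L(\omega,\xi)=1+\frac{\jx}{\delta_1+\jx^{-1}}+\frac{\jx^2}{\delta_2^2+\jx}.
\end{equation}
This will bound the lifetime of a wave of frequency $(\omega,\xi)$. The cone $\delta_1=0$ corresponds to shear waves that graze the interface. The cone $\delta_2=0$ corresponds to the classical fact that a vertically polarized shear wave meeting a free surface at $45^\circ$ moves it only in the normal direction \cite{Ach}, and so causes no slip. Directly from \eqref{L},
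\begin{equation}\label{Lb}
L\lesssim\jx^2,\qquad L\lesssim1+\omega^2,\qquad L\lesssim\jx\ \text{ if }\delta_1\ge1 .
\end{equation}

For a source $\bF=[\bF_1,\bF_2,F_3]\in X_b$, the stationary form of \eqref{w1}--\eqref{w2} is
\begin{equation}\label{res}
\begin{cases}
i\omega\bu-\bw=\bF_1,\\
\rho_b(i\omega\bw-\bF_2)=\dv\sigma^E(\bu)-\alpha\nabla p,\\
c_0(i\omega p-F_3)+\alpha\dv\bw=k\Delta p,\\
\sigma^E(\bu)\be_3=(\alpha-1)p\be_3+\beta(\bw-\bh)_\tau,\quad k\partial_3p=w_3-h_3\quad\text{on }\Gamma_I .
\end{cases}
\end{equation}

\begin{proposition}\label{prop:res}
Let $\bu,\bw\in\bU$ and $p\in Q$ solve \eqref{res}, where all functions have the single horizontal frequency $\xi$. Then
\[
\|\by_b\|^2\lesssim L(\omega,\xi)\|\bh\|_\Gamma^2+L(\omega,\xi)^2\|\bF\|^2 .
\]
\end{proposition}

\begin{proof}
We have a system of ordinary differential equations in $x_3\in(0,1)$, and $\bu,p\in H^2(0,1)$. Primes denote $\partial_3$. After a rotation, $\xi=(a,0)$ with $a\ge0$, so that $\nabla=(ia,0,\partial_3)$. Set
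\[
B=\|\nabla p\|+|\bw_\tau(0)|+|\bh|+\|\bF\| .
\]
Testing with $\bw$ and $p$ and taking real parts gives $B^2\lesssim|\bh|^2+\|\bF\|\|\by_b\|+\|\bF\|^2$. It is therefore enough to prove $\|\by_b\|^2\lesssim LB^2$. We will often use
\[
\jx\|\bF_1\|+\|\bF_1'\|+|\bF_1(0)|+|p(0)|+|\sigma^E(\bu)\be_3(0)|\lesssim B .
\]
Testing the momentum equation with $\bu$ gives
\begin{equation}\label{lagr}
a_E(\bu,\bu)-\rho_b\omega^2\|\bu\|^2\lesssim B\|\bu'\|+|\omega|\|\bF_1\|\|\bu\| .
\end{equation}
Since $i\omega\bu=\bw+\bF_1$, it follows that $\|\by_b\|\lesssim\|\bw\|+B$. So we need only estimate $\bw$.

If $|\omega|\le\varepsilon\jx$, with $\varepsilon$ small and fixed, Korn's inequality gives $\rho_b\omega^2\|\bu\|^2\le\frac12a_E(\bu,\bu)$. Then \eqref{lagr} yields $\|\bw\|\lesssim B$. From now on $|\omega|\ge\varepsilon\jx$, and we prove
\begin{equation}\label{goal}
\|\bw\|^2\lesssim\Big(1+\frac{|\omega|}{\delta_1+|\omega|^{-1}}+\frac{\omega^2}{\delta_2^2+|\omega|}\Big)B^2 .
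\end{equation}
This suffices, since either $|\omega|\approx\jx$, or $|\omega|\ge3c_s\jx$ and then $\delta_1,\delta_2\ge|\omega|/2$.

\medskip\noindent{\em Step 1: The range $|\omega|\le c_sa$.} Integration by parts gives
\[
a_E(\bu,\bu)=\mu\|\bu'\|^2+\mu a^2\|\bu\|^2+(\lambda+\mu)\|\dv\bu\|^2-2\mu\re\big(iau_3(0)\overline{u_1(0)}\big).
\]
Here $a|u_1(0)|\lesssim|\omega u_1(0)|\lesssim B$ and $|u_3(0)|\le\|\bu'\|$. Also $|\omega|\|\bF_1\|\lesssim B$. Thus \eqref{lagr} gives
\[
\|\bu'\|^2+(c_s^2a^2-\omega^2)\|\bu\|^2\lesssim B\|\bu'\| .
\]
By Poincar\'e's inequality $(1+\delta_1|\omega|)\|\bu\|^2\lesssim B^2$, and \eqref{goal} follows.

\medskip\noindent{\em Step 2: Splitting into three waves.} For the rest of the proof $|\omega|\ge c_sa$, so that $s=a/\omega$ is bounded. We write $r$ for any function with $\|r\|\lesssim B$. Define
\begin{align*}
\Theta&=iau_1+u_3',&S&=u_1'-iau_3,&H&=w_2,\\
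\widetilde\Theta&=c_p^{-2}(w_3+c_s^2sS),&\widetilde S&=c_s^{-2}(w_1-c_p^2s\Theta),&\widetilde H&=u_2' .
\end{align*}
The momentum equation reads
\[
i\omega w_1=c_p^2ia\Theta+c_s^2S'+r,\quad i\omega w_2=c_s^2(u_2''-a^2u_2)+r,\quad i\omega w_3=c_p^2\Theta'-c_s^2iaS+r .
\]
The first line of \eqref{res} gives
\[
iaw_1+w_3'=i\omega\Theta+r,\quad w_1'-iaw_3=i\omega S+r,\quad w_2'=i\omega u_2'+r,\quad a^2u_2=-i\omega s^2w_2+r .
\]
With $q_p=c_p^{-2}-s^2$ and $q_s=c_s^{-2}-s^2\ge0$, these combine to
\begin{equation}\label{ode}
\begin{aligned}
\Theta'&=i\omega\widetilde\Theta+r,&\qquad S'&=i\omega\widetilde S+r,&\qquad H'&=i\omega\widetilde H+r,\\
\widetilde\Theta'&=i\omega q_p\Theta+r,&\widetilde S'&=i\omega q_sS+r,&\widetilde H'&=i\omega q_sH+r .
\end{aligned}
\end{equation}
The components of $\sigma^E(\bu)\be_3$ are $\mu(S+2iau_3)$, $\mu\widetilde H$ and $(\lambda+2\mu)\Theta-2\mu iau_1$. Moreover $ia\bu=s(\bw+\bF_1)$. Writing $b=w_3(0)$, we find
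\begin{equation}\label{data}
\begin{gathered}
|\Theta(0)|+|\widetilde S(0)|+|H(0)|+|\widetilde H(0)|\lesssim B,\\
S(0)=-2sb+O(B),\qquad c_p^2\widetilde\Theta(0)=(1-2c_s^2s^2)b+O(B).
\end{gathered}
\end{equation}

\medskip\noindent{\em Step 3: The pressure wave.} We claim that $J=\|\Theta\|+\|\widetilde\Theta\|+B$ satisfies $J\lesssim B$. By \eqref{ode}, $\|\Theta'\|+\|\widetilde\Theta'\|\lesssim|\omega|J$. Hence
\[
\sup|\Theta|^2\lesssim|\omega|J\|\Theta\|,\qquad\sup|\widetilde\Theta|^2\lesssim|\omega|J^2 .
\]
Integrating by parts in $i\omega\|\widetilde\Theta\|^2=(\Theta'-r,\widetilde\Theta)$ gives $\|\widetilde\Theta\|^2\lesssim J^{3/2}\|\Theta\|^{1/2}+JB$. Therefore $J\lesssim\|\Theta\|+B$.

The third line of \eqref{res} is
\begin{equation}\label{darcy}
i\omega\alpha\Theta=k(p''-a^2p)-i\omega c_0p+r .
\end{equation}
For $0<\epsilon<1$ let $\eta=\min\{1,\epsilon^{-1}|\omega|\operatorname{dist}(x_3,\{0,1\})\}$. Testing \eqref{darcy} with $\eta\Theta$ gives $\int\eta|\Theta|^2\lesssim\epsilon^{-1}BJ$. Also $\int(1-\eta)|\Theta|^2\le2\epsilon|\omega|^{-1}\sup|\Theta|^2\lesssim\epsilon J^2$. Thus $J^2\lesssim\epsilon^{-1}BJ+\epsilon J^2$, and the claim follows on taking $\epsilon$ small.

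\medskip\noindent{\em Step 4: The normal velocity.} Choose $\kappa\in\mathbb C$ with $\kappa^2=q_p$ and $\re(i\omega\kappa)\ge0$. The function $Y=\widetilde\Theta+\kappa\Theta$ solves $Y'=i\omega\kappa Y+r$, so $|Y(0)|\le|Y(x_3)|+CB$ for every $x_3$. Averaging and using Step 3, we get $|Y(0)|\lesssim B$. By \eqref{data}, $|1-2c_s^2s^2||b|\lesssim B$.

On the other hand, \eqref{darcy} and Step 3 give $\|p''\|\lesssim|\omega|B$. Hence $|p'(0)|^2\lesssim|\omega|B^2$, and the flux condition gives $|b|^2\lesssim|\omega|B^2$. Since $|1-2c_s^2s^2|\ge\delta_2/|\omega|$, the two bounds yield
\begin{equation}\label{b}
|b|^2\lesssim\frac{\omega^2}{\delta_2^2+|\omega|}B^2 .
\end{equation}

\medskip\noindent{\em Step 5: The shear waves.} The last two systems in \eqref{ode} have the fundamental matrix
\[
\begin{pmatrix}\cos(\omega\sqrt{q_s}x_3)&iq_s^{-1/2}\sin(\omega\sqrt{q_s}x_3)\\ iq_s^{1/2}\sin(\omega\sqrt{q_s}x_3)&\cos(\omega\sqrt{q_s}x_3)\end{pmatrix}.
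\]
Its upper right entry is at most $\min\{q_s^{-1/2},|\omega|\}$ in modulus, and the other entries are bounded. By \eqref{data} and variation of constants,
\[
\|S\|+\|\widetilde S\|+\|H\|\lesssim|b|+\big(1+\min\{q_s^{-1/2},|\omega|\}\big)B .
\]
Finally $c_s^2q_s\ge\delta_1/|\omega|$, and $\bw=(c_s^2\widetilde S+c_p^2s\Theta,\ H,\ c_p^2\widetilde\Theta-c_s^2sS)$. Together with Step 3 and \eqref{b}, this proves \eqref{goal}.
\end{proof}

\subsection{Consequences for the Dynamics}

The fluid couples weakly to the solid at high horizontal frequency:
\begin{equation}\label{trace}
\|\bv_\xi\|_\Gamma^2\le2\|\bv_\xi\|\|\partial_3\bv_\xi\|\lesssim\jx^{-1}d[\by_\xi].
\end{equation}

\begin{corollary}\label{cor:low}
The generators $\cA$ and $\cA_b$ have no imaginary spectrum. On the mode $\xi$, their resolvents at $i\omega$ have norm $\lesssim L(\omega,\xi)$. Moreover, for each $N$ there is $\ell\approx N^2$ such that
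\begin{equation}\label{modedecay}
\|e^{t\cA}P_{\le N}\|+\|e^{t\cA_b}P_{\le N}\|\lesssim2^{-t/\ell},
\end{equation}
and every Biot trajectory on $[0,T]$, with its input extended by zero, satisfies
\begin{equation}\label{low}
\|P_{\le N}(\by_b(T)-e^{T\cA_b}\by_b(0))\|\lesssim\sum_{j\ge0}2^{-j}\Big(\int_{T-(j+1)\ell}^{T-j\ell}\|\bh\|_\Gamma^2\Big)^{1/2}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\by\in\cD(\cA)$ have frequency $\xi$, and let $\bF=(i\omega-\cA)\by$. Then $d[\by]=\re(\bF,\by)_X$. Proposition \ref{prop:res} gives $\|\by\|^2\lesssim L\|\bF\|\|\by\|+L^2\|\bF\|^2$, so $\|\by\|\lesssim L\|\bF\|$. For $\cA_b$ the same bound is the case $\bh=0$. By \eqref{Lb} and orthogonality, $i\omega$ is not an approximate eigenvalue. An imaginary spectral point of a contraction generator lies on the boundary of the spectrum and would be an approximate eigenvalue, so there is none.

For \eqref{modedecay} we use a quantitative Gearhart-Pr\"uss argument; compare \cite{Wei}. Let $\by$ be a classical trajectory of either semigroup with frequencies $|\xi|\le2N$, and let $\chi=\sin(\pi t/\ell)\mathbf 1_{(0,\ell)}$. By Plancherel's theorem, $\|\chi\by\|_{L^2_t}\lesssim N^2\|\chi'\by\|_{L^2_t}$. Since $\|\by(t)\|$ is nonincreasing, $\|\by(\ell)\|\lesssim N^2\ell^{-1}\|\by(0)\|$. We choose $\ell\approx N^2$ so that $\|\by(\ell)\|\le\frac12\|\by(0)\|$. This gives \eqref{modedecay}. Applying it together with \eqref{input} on consecutive intervals of length $\ell$ gives \eqref{low}.
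\end{proof}

\begin{corollary}\label{cor:L2}
Let $\by$ be a weak solution on $\R$ with force $\bg$. Let $I=\R$, or let $I$ be a period if $\by$ and $\bg$ are periodic. If each mode $\by_\xi$ belongs to $L^2(I;X)$, then
\[
\int_I\|\by\|^2\lesssim\int_Id[\by]+\Big(\int_I\|\bg\|_{3/2}\Big)^2 .
\]
In the periodic case the constant depends on the period.
\end{corollary}

\begin{proof}
We may assume that the right side is finite. Let $\hat\by$, $\hat\bg$ be the Fourier transforms (or coefficients) in time of $\by_\xi$, $\bg_\xi$. They solve the stationary problem, so $d[\hat\by]=\re(\hat\bg,\hat\bv)$ and $d[\hat\by]\lesssim\|\hat\bg\|_{\bV'}^2$. By Proposition \ref{prop:res}, \eqref{trace} and \eqref{Lb},
\[
\|\hat\by\|^2\lesssim(1+L\jx^{-1})\,d[\hat\by]\lesssim d[\hat\by]+\mathbf 1_{\{\delta_1\le1\}}\jx\Big(\int_I\|\bg_\xi\|_{\bV'}\Big)^2 .
\]
For each $\xi$, the set $\{\delta_1\le1\}$ has bounded measure and contains boundedly many frequencies of a given period. Integrate or sum in $\omega$, and sum in $\xi$. By Minkowski's inequality it remains to check that $\sum_\xi\jx\|\bg_\xi\|_{\bV'}^2\lesssim\|\bg\|_{3/2}^2$. This is dual to the bound $\|\langle D\rangle^{1/2}\bzeta\|_3\lesssim\|\bzeta\|_{H^1}$, which follows by extension from $H^{1/2}(\T^2\times\R)\subset L^3$.
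\end{proof}

\section{Absence of Resonance: Theorem \ref{th:main}}\label{sec:main}

\subsection{Localization in Time}

We first turn Proposition \ref{prop:res} into an estimate at a single time $T$. For $\cL\ge1$ let
\[
\theta_\cL(t)=(1+|t-T|/\cL)^{-4}.
\]

\begin{lemma}\label{lem:weight}
Let $\bZ$ be a bounded weak solution on $\R$ with force $\bG$ and with $d[\bZ]\in L^1(\R)$. Suppose that every $(\omega,\xi)$ in the support of its Fourier transform satisfies $N/2\le|\xi|\le2N$, and $L(\omega',\xi)\le\cL$ whenever $|\omega'-\omega|\le1/\cL$. Then
\begin{equation}\label{wt1}
\|\bZ_b(T)\|^2\lesssim N^{-1}\int\theta_\cL\,d[\bZ].
\end{equation}
If also $\bG\in L^2(\R;\bV')$, then
\begin{equation}\label{wt2}
\int\theta_\cL\,d[\bZ]\lesssim\int\theta_\cL\|\bG\|_{\bV'}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_0$ be the convolution of $e^{-|t|}$ with $t^{-2}\sin^2(t/2)$. Then $\varphi_0\approx(1+t^2)^{-1}$, $|\varphi_0'|\le\varphi_0$, and $\hat\varphi_0$ is supported in $[-1,1]$. Put $\varphi(t)=\varphi_0((t-T)/(K\cL))$, with a large constant $K$ to be chosen. Once $K$ is fixed, $\varphi^2\approx\theta_\cL$.

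Let $\bv$ be the fluid component of $\bZ$. For almost every $\omega$, the Fourier transform of $\varphi\bZ_b$ solves \eqref{res}, with $\bh$ and $\bF$ the transforms of $\varphi\bv|_{\Gamma_I}$ and $\varphi'\bZ_b$. On its support $L\le\cL$. By Proposition \ref{prop:res} and Plancherel's theorem,
\[
\int\varphi^2\|\bZ_b\|^2\le C\cL\int\varphi^2\|\bv\|_\Gamma^2+CK^{-2}\int\varphi^2\|\bZ_b\|^2,
\]
with $C$ independent of $K$. For large $K$ we absorb the last term and obtain
\begin{equation}\label{wt3}
\int\varphi^2\|\bZ_b\|^2\le 2C\cL\int\varphi^2\|\bv\|_\Gamma^2 .
\end{equation}
By \eqref{input}, $(\varphi^2\|\bZ_b\|^2)'\lesssim\varphi^2\|\bv\|_\Gamma^2+\cL^{-1}\varphi^2\|\bZ_b\|^2$. Integrate over $(-\infty,T)$ and use \eqref{wt3} and \eqref{trace}. This gives \eqref{wt1}.

If $\bG\in L^2(\bV')$, the energy identity of Lemma \ref{lem:lin}(b) gives
\[
\int\varphi^2d[\bZ]=\re\int\varphi^2(\bG,\bv)+\int\varphi\varphi'\|\bZ\|^2 .
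\]
By \eqref{wt3} and \eqref{conv}, the last term is $\lesssim K^{-1}\int\varphi^2d[\bZ]$. We absorb it, and \eqref{wt2} follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{High Frequencies}

The next estimate is the core of the paper. It gains a power of $N$, and it is {\em linear} in the large quantity $M$.

\begin{proposition}\label{prop:high}
Let $\by$ be a weak solution on $[0,T]$ with force $\bg$. Let $m\ge0$ vanish outside $(0,T)$ and satisfy $d[\by]+\|\bg\|_{3/2}\lesssim m$ on $(0,T)$. Suppose that, for some $M\ge\Lambda\ge1$,
\begin{equation}\label{hyp}
\sup_{[0,T]}\|\by\|^2\le M,\qquad\sup_t\int_t^{t+1}m\le M,\qquad\int_{T-s}^Tm\le\Lambda(1+s)\quad(s\ge0).
\end{equation}
Then $\bz(t)=\by(t)-e^{t\cA}\by(0)$ satisfies
\[
\|P_N\bz_b(T)\|^2\lesssim N^{-1/9}\Lambda M
\]
for all $N\ge N_*$, where $N_*$ depends only on $c_s$.
\end{proposition}

\begin{proof}
Extend $\bz$ by zero for $t<0$ and by $e^{(t-T)\cA}\bz(T)$ for $t>T$, and extend $\bg$ by zero. Then $\bz$ is a bounded weak solution on $\R$ with force $\bg$. The two free evolutions involved dissipate at most $CM$ in total. So the last condition in \eqref{hyp} gives
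\begin{equation}\label{past}
\int\theta_\cL\,m\lesssim\Lambda\cL,\qquad\int\theta_\cL\,d[\bz]\lesssim\Lambda\cL+M\qquad(\cL\ge1).
\end{equation}

Fix $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $\gamma\in\{\pm c_s,\pm\sqrt2c_s\}$ and $W>0$, let $\Pi_{\gamma,W}$ be the multiplier $\psi((\omega-\gamma|\xi|)/W)$. Thus
\begin{equation}\label{kernel}
\Pi_{\gamma,W}\bg(t)=\int K_W(t-s)e^{i\gamma(t-s)|D|}\bg(s)\,ds,\qquad|K_W(t)|\lesssim W(1+W|t|)^{-10}.
\end{equation}
We also note that
\begin{equation}\label{slow}
\theta_\cL(t)\le\theta_\cL(s)(1+W|t-s|)^4\qquad\text{if }W\cL\ge1 .
\end{equation}

\medskip\noindent{\em Step 1: The force near a cone.} We claim that
\begin{equation}\label{cone}
\int\theta_\cL\|\Pi_{\gamma,W}P_N\bg\|_{\bV'}^2\lesssim N^{-1}\cL W\Lambda M\qquad\text{if }W\ge N^{-1/9}\text{ and }W\cL\ge1 .
\end{equation}
Extend $\bg$ by zero to $\T^2\times\R$. Let $E$ be convolution in $x_3$ with $e^{-Nx_3}\mathbf 1_{\{x_3>0\}}$, so that $(N+\partial_3)E=I$. Suppose that $\bG$ has horizontal frequencies in $[N/2,2N]$. To compute $\|\bG\|_{\bV'}$ it is enough to use fields $\bzeta\in\bV$ with the same frequencies. Extending them evenly across $x_3=0$ and then by zero, we have $(\bG,\bzeta)=(E\bG,(N-\partial_3)\bzeta)$. Hence
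\begin{equation}\label{E}
\|\bG\|_{\bV'}\lesssim\|E\bG\|_{L^2(\T^2\times\R)} .
\end{equation}
By Young's inequality, $\|E\bg(s)\|_{L^2_{x_3}L^{3/2}_{x'}}\lesssim N^{-5/6}m(s)$.

The kernel of $e^{i\gamma t|D|}P_N^2$ on $\T^2$ is always $O(N^2)$. It is the periodization of the corresponding kernel on $\R^2$. By stationary phase the latter is $O(N^2(N|t|)^{-1/2})$, and it is $O(N^2(N|x'|)^{-3})$ for $|x'|\ge2|\gamma t|$. For $|t|\ge1$, there are $O(t^2)$ translates for which the second bound is unavailable, so the periodic kernel is $O(N^{3/2}|t|^{3/2})$. Interpolating with the $L^2$ bound, we get
\[
\|e^{i\gamma t|D|}P_N^2\|_{L^{3/2}(\T^2)\to L^3(\T^2)}\lesssim N^{2/3}\vartheta(t),\qquad
\vartheta(t)=\begin{cases}1,&|t|<1,\\N^{-1/6}|t|^{1/2},&|t|\ge1.\end{cases}
\]
Apply this for each $x_3$. Since $N^{2/3}N^{-5/3}=N^{-1}$,
\[
\big|\big(e^{i\gamma(s'-s)|D|}P_NE\bg(s),P_NE\bg(s')\big)\big|\lesssim N^{-1}\vartheta(s-s')m(s)m(s').
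\]
Now use \eqref{E}, expand the square by means of \eqref{kernel}, and integrate in $t$ with the help of \eqref{slow}. The left side of \eqref{cone} is at most
\[
CN^{-1}\int\theta_\cL(s)m(s)\Big(\int\frac{W\vartheta(s-s')}{(1+W|s-s'|)^4}\,m(s')\,ds'\Big)ds .
\]
Split the inner integral into intervals of unit length. By \eqref{hyp} it is at most
\[
CM\Big(W+N^{-1/6}\sum_{j\ge1}\frac{Wj^{1/2}}{(1+Wj)^4}\Big)\lesssim M\big(W+N^{-1/6}W^{-1/2}\big)\lesssim MW .
\]
With \eqref{past}, this proves \eqref{cone}.

\medskip\noindent{\em Step 2: Three zones.} Let $W_0=N^{-1/9}$ and $W_1=N^{2/3}$, and define
\[
\chi_0=\sum_{\gamma=\pm c_s}\Pi_{\gamma,W_0},\qquad\chi_1=\sum_\gamma\Pi_{\gamma,W_1}-\chi_0,\qquad\chi_2=I-\sum_\gamma\Pi_{\gamma,W_1}.
\]
For $N\ge N_*$ the four symbols of width $W_1$ have disjoint supports in $|\xi|\ge N/2$. In that region $\delta_1\ge W_0$ on the support of $\chi_1$, and $\delta_1,\delta_2\ge W_1$ on the support of $\chi_2$. By \eqref{L}, Lemma \ref{lem:weight} applies to $\bZ^j=\chi_jP_N\bz$ with
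\[
\cL_0=CN^2,\qquad\cL_1=CN^{10/9},\qquad\cL_2=CN^{2/3}.
\]
For $j=0,1$ the force $\chi_jP_N\bg$ belongs to $L^2(\R;\bV')$. So \eqref{wt1}, \eqref{wt2} and \eqref{cone} give $\|\bZ^j_b(T)\|^2\lesssim N^{-2}\cL_jW_j\Lambda M$, that is,
\[
\|\bZ_b^0(T)\|^2\lesssim N^{-1/9}\Lambda M,\qquad\|\bZ_b^1(T)\|^2\lesssim N^{-2/9}\Lambda M .
\]
For $j=2$, note that $e^{i\gamma t|D|}$ preserves $d$. By \eqref{kernel} and \eqref{slow}, $\int\theta_{\cL_2}d[\bZ^2]\lesssim\int\theta_{\cL_2}d[\bz]$. Then \eqref{wt1} and \eqref{past} give
\[
\|\bZ_b^2(T)\|^2\lesssim N^{-1}(\Lambda N^{2/3}+M)\lesssim N^{-1/3}\Lambda M .
\]
Since $P_N\bz=\bZ^0+\bZ^1+\bZ^2$, the proof is complete.
\end{proof}

\subsection{Uniform Bounds: Proof of (I)}

Let $\by$ be a Leray solution, and put $m=d[\by]+\|\ff\|$. By \eqref{conv}, its force satisfies $\|\bg\|_{3/2}\lesssim m$. From \eqref{EI} and Young's inequality,
\begin{equation}\label{EI2}
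e(t)+\frac12\int_s^td[\by]\le e(s)+C\Phi^2(1+t-s)\qquad\text{for almost every }s\text{ and all }t\ge s.
\end{equation}
Suppose that $T\ge t_0+2$ and that the energy is almost maximal at $T$:
\begin{equation}\label{record}
e\le M_0\text{ on }[t_0,T],\qquad e(T)\ge M_0-1 .
\end{equation}
Then $e(s)-e(T)\le1$ on $[t_0,T]$. By \eqref{EI2}, the dissipation before time $T$ is therefore bounded independently of $M_0$. More precisely, let $\Lambda=C(1+\Phi)^2$ with $C$ large, and let $M=2M_0+\Lambda$. After a translation in time, the conditions \eqref{hyp} hold on $[t_0,T']$ for every $T'\in[T-1,T]$.

Let $N_0\ge N_*$. We estimate $P_{\le N_0}\by_b(T')$ by \eqref{low}, whose right side is $\lesssim(\Lambda\ell)^{1/2}\approx N_0\Lambda^{1/2}$. For $N>N_0$ we use Proposition \ref{prop:high}. The result is
\begin{equation}\label{split}
\|\by_b(T')\|\lesssim\varrho+N_0\Lambda^{1/2}+N_0^{-1/18}(\Lambda M)^{1/2},
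\end{equation}
where $\varrho=\|e^{(T-1-t_0)\cA}\by(t_0)\|+\|e^{(T-1-t_0)\cA_b}\by_b(t_0)\|$.

Now average \eqref{EI2}, with $t=T$, over $s\in(T-1,T)$. Since $\int_{T-1}^T\|\bv\|^2\lesssim\Lambda$, we get $e(T)\lesssim\sup_{T'}\|\by_b(T')\|^2+\Lambda$. Hence
\[
M\lesssim\varrho^2+N_0^2\Lambda+N_0^{-1/9}\Lambda M .
\]
Choose $N_0\approx\Lambda^9$ so large that the last term can be absorbed. We have shown that \eqref{record} implies
\begin{equation}\label{M0}
M_0\lesssim\varrho^2+\Lambda^{19}.
\end{equation}

The three assertions of (I) follow by choosing $t_0$ and $T$.

For the first, take $t_0=0$, let $M_0$ be the supremum of $e$ over a bounded interval $[0,t_1]$, and choose $T\le t_1$ with $e(T)\ge M_0-1$. If $T\ge2$, use \eqref{M0} and $\varrho\le2\|\by(0)\|$. If $T<2$, use \eqref{EI2} with $s=0$.

For the second, let $M_0=\limsup e+\frac12$, which is now known to be finite. Then \eqref{record} holds for some fixed $t_0$ and a sequence $T\to\infty$. Along it $\varrho\to0$, by \eqref{modedecay} and contractivity.

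For a bounded solution on $\R$, let $M_0=\sup e$, fix $T$ with $e(T)\ge M_0-1$, and let $t_0\to-\infty$ in the estimate of each frequency block before summing. By \eqref{modedecay}, we obtain \eqref{split} and \eqref{M0} with $\varrho=0$. \qed

\subsection{Periodic Solutions: Proof of (II)}

All functions here have the period of $\ff$, and time integrals are over one period. Constants may depend on the period.

Let $\bg$ be a trigonometric polynomial with values in $L^2(\Omega_f)$. By Corollary \ref{cor:low}, there is a unique periodic weak solution $\mathcal S\bg$ with force $\bg$. The energy identity gives $\int d=\re\int(\bg,\bv)$, and so $\int d\lesssim\int\|\bg\|^2$. It also bounds $\sup e$ by the mean of $e$ plus $\int|(\bg,\bv)|$. With Corollary \ref{cor:L2}, we get
\begin{equation}\label{per}
\sup e\lesssim\int d+\Big(\int\|\bg\|_{3/2}\Big)^2+\int|(\bg,\bv)| .
\end{equation}
Thus $\mathcal S$ extends to all $\bg\in L^2(L^2)$, and these relations persist. By \eqref{w3}, the fluid component $\mathcal S_f$ of $\mathcal S$ is bounded into $L^2(\bV)\cap H^1(\bV')$. It is therefore compact into $L^2(L^2)$. Since $\int d=\re\int(\bg,\bv)$, it is also compact into $L^2(\bV)$.

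Let $J_\varepsilon$ denote extension by zero outside $\Omega_f$, followed by mollification in space and time. The map
\[
\mathcal T(\bv)=\mathcal S_f\big(\ff-\rho_f(J_\varepsilon\curl\bv)\times\bv\big)
\]
is continuous and compact on the real space $L^2(\bV)$. If $\bv=\sigma\mathcal T(\bv)$ with $0\le\sigma\le1$, the cross product does no work, so $\int d=\sigma\int(\ff,\bv)$. Hence $\int d\lesssim\int\|\ff\|^2$, and Schaefer's theorem provides a fixed point.

For the fixed point, $\int\|\bg\|_{3/2}\lesssim\int\|\ff\|+\int d$ and $(\bg,\bv)=(\ff,\bv)$. So \eqref{per} bounds its energy independently of $\varepsilon$. Lemma \ref{lem:cpt}(a) yields a periodic Leray solution as $\varepsilon\to0$. \qed

\subsection{The Attracting Set: Proof of (III)}

Let $\by^j$ be either a sequence of bounded Leray solutions on $\R$, or a sequence of translates $\by(t_j+\cdot)$ of one Leray solution, with $t_j\to\infty$. It suffices to show that a subsequence of $\by^j(0)$ converges to a point of $\mathfrak A$.

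By (I), the $\by^j$ are uniformly bounded. By \eqref{EI2} and Lemma \ref{lem:cpt}(a), a subsequence converges on every compact interval to a bounded Leray solution $\by^\infty$ on $\R$. We must show that $\by_b^j(0)\to\by_b^\infty(0)$ in norm.

By \eqref{EI2}, the conditions \eqref{hyp} hold on every interval, with one large constant $\Lambda=M$. For the translates, Proposition \ref{prop:high} gives
\[
\|(I-P_{\le N})\by_b^j(0)\|\le\|(I-P_{\le N})\by(0)\|+CMN^{-1/18}.
\]
For solutions on $\R$ the first term on the right is absent, as in the proof of (I). In both cases the high frequencies are uniformly small.

Next, $\by_b^j-\by_b^\infty$ is a Biot trajectory whose input tends to zero in $L^2_{\rm loc}(L^2(\Gamma_I))$. By \eqref{input} on $[-t,0]$ and \eqref{modedecay},
\[
\limsup_j\|P_{\le N}(\by_b^j(0)-\by_b^\infty(0))\|\lesssim M^{1/2}2^{-t/\ell}
\]
for every $t>0$. So the low frequencies converge, and $\by_b^j(0)\to\by_b^\infty(0)$.

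Suppose finally that everything is independent of $x_2$. We use the energy method; see \cite{Ball}. By Ladyzhenskaya's inequality, $\bv^\infty\in L^4_{t,x}$ and $\curl\bv^\infty\times\bv^\infty\in L^{4/3}_{t,x}$, locally in time. Thus $\bv^\infty$ is an admissible test function in \eqref{w3}, and it satisfies the fluid energy relation \eqref{Ef} with equality. Choose $s<0$ at which all $\by^j$ satisfy \eqref{Ef} and, along a subsequence, $\bv^j(s)\to\bv^\infty(s)$ in $\bH$. Passing to the limit gives $\limsup\|\bv^j(0)\|\le\|\bv^\infty(0)\|$. Hence $\bv^j(0)$ converges in norm. \qed

\section{Energy Decay: Theorem \ref{th:decay}}

\subsection{General Configurations: Proof of (I)}

The operator $\cA_b$ has compact resolvent. Indeed, on a bounded subset of $\cD(\cA_b)$ the components $\bw$ and $p$ are bounded in $H^1$. Equation \eqref{w1} then shows that $a_E(\bu,\cdot)$ lies in a compact subset of $\bU'$.

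Suppose that $\cA_b\by_b=i\omega\by_b$ with $\omega$ real. By \eqref{Eb}, $p=0$ and $\bw_\tau=0$ on $\Gamma_I$. By \eqref{w2}, first $\dv\bw=0$ and then $\bw\cdot\bn=0$ on $\Gamma_I$. Equation \eqref{w1} becomes $a_E(\bu,\bphi)=\rho_b\omega^2(\bu,\bphi)$ for all $\bphi\in\bU$. If $\omega=0$, then $\bu=0$. Otherwise $\bu=\bw/(i\omega)$ vanishes on $\Gamma_I$. Its extension by zero to a small ball centered on $\Gamma_I$ then solves an elliptic system with constant coefficients, so it is analytic, and again $\bu=0$. By Theorem \ref{th:abs}(a), $e^{t\cA_b}\to0$ strongly.

For a Leray solution, $d[\by]\in L^1(0,\infty)$. By \eqref{input}, $\limsup_{t\to\infty}\|\by_b(t)\|^2\lesssim\int_s^\infty d[\by]$ for every $s$. Hence $\by_b(t)\to0$, and
\[
e(t)\le\int_{t-1}^te\lesssim\int_{t-1}^t\big(\|\by_b\|^2+d[\by]\big)\to0 . \tag*{\qed}
\]

\subsection{The Linear Rate: Proof of (II)}

The resolvent bound follows from Corollary \ref{cor:low} and \eqref{Lb}. Theorem \ref{th:abs}(b) then gives the upper bound for $\|e^{t\cA}\cA^{-1}\|$.

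For the lower bounds, let $a\in2\pi\mathbb N$ be large. We look for solutions with $p=p_f=0$ and
\[
\bu=e^{\varsigma t+iax_1}\sin(\kappa(1-x_3))\be_2,\qquad\bv=b\,e^{\varsigma t+iax_1}\sinh(\kappa_f(1+x_3))\be_2 .
\]
The bulk equations hold if $\varsigma=ic_s(a^2+\kappa^2)^{1/2}$ and $\kappa_f=(a^2+\rho_f\varsigma/\nu)^{1/2}$. Continuity of stress determines $b$ through $\nu b\kappa_f\cosh\kappa_f=-\mu\kappa\cos\kappa$. The slip condition then becomes
\[
\tan\kappa=-\frac{\mu\kappa}{\varsigma}\Big(\frac1\beta+\frac{\tanh\kappa_f}{\nu\kappa_f}\Big).
\]
On the disc $|\kappa-\pi|\le1$ the right side is holomorphic and $O(1/a)$. By Rouch\'e's theorem there is a root $\kappa=\pi+O(1/a)$. So $\cA$ has an eigenvalue $\varsigma_a$ with
\begin{equation}\label{eig}
|\varsigma_a|\approx a,\qquad|\re\varsigma_a|\lesssim a^{-2}.
\end{equation}
Letting $a\to\infty$ gives $\|e^{t\cA}\|=1$. Taking $a\approx(1+t)^{1/2}$ gives $\|e^{t\cA}\cA^{-1}\|\gtrsim(1+t)^{-1/2}$. \qed

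\subsection{The Nonlinear Rate: Proof of (III)}

Let $\bz=\by-e^{t\cA}\by_0$, extended by zero to $t<0$. By \eqref{EI} and \eqref{conv}, it is a weak solution with $\int d[\bz]+\int\|\bg\|_{3/2}\lesssim\|\by_0\|^2$. By \eqref{low}, each of its modes lies in $L^2(\R;X)$. Corollary \ref{cor:L2} gives \eqref{wiegner}. The upper bound on the energy follows from (II) and
\[
e(t)\le\frac2t\int_{t/2}^te\lesssim\|e^{t\cA/2}\by_0\|^2+\frac1t\int_0^\infty\|\bz\|^2 .
\]

For the converse, take $a\approx\sqrt t$ in \eqref{eig}. Let $\by_0$ be the real part of an eigenfunction, scaled to have norm $r$. The eigenfunction is orthogonal to its conjugate, so $\|\cA\by_0\|\approx r\sqrt t$ and $\|e^{s\cA}\by_0\|\gtrsim r$ for $s\le2t$. If $t\ge C(1+r^2)$, then \eqref{wiegner} gives $\int_t^{2t}e\gtrsim tr^2$. By \eqref{EI}, $e(s)\gtrsim r^2$ for almost every $s<t$. \qed

\section{Growth in a Pipe: Theorem \ref{th:pipe}}

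The construction uses classical whispering-gallery waves along the outer wall. Let $(r,\phi)$ be polar coordinates in $x'$. For a large integer $j$, consider
\begin{equation}\label{radial}
U''+r^{-1}U'=(j^2r^{-2}-\omega^2c_s^{-2})U\quad\text{on }(1,2),\qquad U(2)=0 .
\end{equation}
Let $U_j>0$ and $\omega_j>0$ be the principal eigenfunction and eigenfrequency for the condition $U'(1)=0$, with $\int_1^2U_j^2\,r\,dr=1$. A test function supported in $(1.9,2)$ shows that $\omega_j^2\le c_s^2j^2/3$ for large $j$. Hence $(r\partial_r)^2U_j\ge j^2U_j/4$ on $[1,3/2]$, and $U_j(r)\ge\frac12U_j(1)r^{j/2}$ there. The normalization gives $U_j(1)\lesssim e^{-j/6}$.

For $\omega$ near $\omega_j$, let $U$ solve \eqref{radial} with $U'(2)=U_j'(2)$. Let $\eta$ be smooth, equal to $0$ for $r\le1/2$ and to $1$ near $r=1$. Put
\begin{align*}
\bu_{j,\omega}&=e^{i(\omega t+j\phi)}U(r)\be_3,\\
\bv_{j,\omega}&=e^{i(\omega t+j\phi)}\eta(r)\Big[i\omega U(1)-\frac\mu\beta U'(1)+\frac\mu\nu U'(1)(r-1)\Big]\be_3 .
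\end{align*}
These fields are divergence free. With $p=p_f=0$, they satisfy the Biot equations and all the boundary and interface conditions.

Choose $\omega_j'\ne\omega_j$ so close to $\omega_j$ that the corresponding $U$ satisfies $|U(1)|+|U'(1)|\lesssim e^{-j/6}$, and that $\bu_{j,\omega_j}-\bu_{j,\omega_j'}$ has norm at most $e^{-j}$ in $C^j([0,j]\times\Omega_b)$. For small $\epsilon>0$ define
\[
[\bu,\bv]=\epsilon\re\sum_{j\ge j_0}j\,\big[\bu_{j,\omega_j}-\bu_{j,\omega_j'},\ \bv_{j,\omega_j}-\bv_{j,\omega_j'}\big],\qquad\ff=\rho_f(\bv_t+\curl\bv\times\bv)-\nu\Delta\bv .
\]
This is a smooth solution of \eqref{model} with $e(0)=O(\epsilon^2)$. Each derivative of $\bv$, and hence of $\ff$, is $O(\epsilon)$ uniformly in time. At $t=\pi/|\omega_j-\omega_j'|$ the two waves of index $j$ add, so $\|\bu(t)\|\gtrsim\epsilon j$ by orthogonality in $\phi$. Thus the energy is unbounded. \qed

\section{Appendix}

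We used the following two results on semigroups.

\begin{theorem}\label{th:abs}
Let $A$ generate a bounded $C_0$-semigroup on a Hilbert space, and suppose that $A$ has no spectrum on $i\R$.

(a) {\rm(Arendt-Batty \cite{AB})} Then $e^{tA}\to0$ strongly.

(b) {\rm(Borichev-Tomilov \cite{BT})} If also $\|(i\omega-A)^{-1}\|=O(|\omega|^a)$ as $|\omega|\to\infty$, for some $a>0$, then $\|e^{tA}A^{-1}\|=O(t^{-1/a})$ as $t\to\infty$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
We prove (b). The proof of (a) is the same, with the fluid omitted and $\bh$ in place of $\bg$.

We say that $\by\in\cD(\cA)$ and $\cA\by=[\bw,\bw^*,p^*,\bv^*]\in X$ if $[\bw,p,\bv]\in\bU\times Q\times\bV$ and \eqref{w1}--\eqref{w3} hold with $\bh=\bv$, $\bg=0$, and $\bw,\bw^*,p^*,\bv^*$ in place of $\bu_t,\bu_{tt},p_t,\bv_t$. (If $c_0=0$, then \eqref{w2} determines $p$ from $\bw$ and $\bv$.) Testing with $[\bw,p,\bv]$ gives $\re(\cA\by,\by)_X=-d[\by]$.

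After the substitution $\bu=\bw+\bF_1$, the equation $\by-\cA\by=\bF$ is a variational problem on $\bU\times Q\times\bV$. The real part of its form is $\|[\bw,\bw,p,\bv]\|^2+d[\by]$. So the Lax-Milgram lemma solves it, even in the presence of a force in $\bV'$. By the Lumer-Phillips theorem, $\cA$ generates a contraction semigroup.

Let $\bg$ be smooth in time and vanish near the initial time. Subtracting the Lax-Milgram solution with force $\bg(t)$ leaves a smooth $X$-valued source. Data in $\cD(\cA)$ therefore give classical solutions, which satisfy the energy identity. General data and forces follow by density.

For uniqueness, extend a solution with zero data and zero force backward by zero, and mollify in time. The resulting $[\bu,p,\bv]$ is smooth with values in $\bU\times Q\times\bV$. It satisfies the energy identity, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cpt}]
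(a) The velocities $\bv^j$ are bounded in $L^4(L^3)$, so $\mathbf r^j\times\bv^j$ is bounded in $L^{4/3}(L^{6/5})$. By the equations, $\bv^j_t$, $\bu^j_{tt}$ and $c_0p^j_t$ are bounded in $L^{4/3}(\bV')$, $L^2(\bU')$ and $L^2(H^{-1})$. The Arzel\`a-Ascoli theorem gives weak convergence at every time. The Aubin-Lions lemma gives $\bv^j\to\bv$ in $L^2(H^{3/4})$, hence in $L^2(L^3)$ and in $L^2(L^2(\Gamma_I))$. This suffices to pass to the limit in \eqref{w1}--\eqref{w3}.

By \eqref{Eb}, the inequality \eqref{EI} is equivalent to
\begin{equation}\label{Ef}
\frac{\rho_f}2\|\bv(t)\|^2+\int_s^t\Big(2\nu\|\bD(\bv)\|^2+\langle p\bn+\beta(\bv-\bu_t)_\tau,\bv\rangle\Big)\le\frac{\rho_f}2\|\bv(s)\|^2+\int_s^t(\ff,\bv).
\end{equation}
The interface term pairs a weakly convergent sequence with a strongly convergent one. So \eqref{Ef} passes to the limit whenever $\bv^j(s)\to\bv(s)$ in $\bH$, which holds for almost every $s$ along a subsequence.

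(b) Replace $\curl\bv$ by the spatial mollification $J_\varepsilon\curl\bv$ of its zero extension. On an interval of length $T$,
\[
\|(J_\varepsilon\curl\bv)\times\widetilde\bv\|_{L^1(L^2)}\le C_\varepsilon T^{1/2}\|\bv\|_{L^2(\bV)}\|\widetilde\bv\|_{L^\infty(\bH)} .
\]
Lemma \ref{lem:lin}(b) and the contraction principle give a local solution. It satisfies \eqref{EI} with equality, and so it is global. Now let $\varepsilon\to0$ and apply (a). The initial state is fixed, so \eqref{Ef} also passes to the limit at $s=0$.
\end{proof}

\end{document}
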